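\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{A Fr\"oberg Theorem for Every Total Cut Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The total $k$-cut complex of a graph $G$ is generated by the complements of the independent $k$-sets of $G$. It is known to be vertex decomposable when $G$ is chordal. For each fixed $k$, we characterize the graphs for which it is Cohen--Macaulay, by an explicit list of forbidden induced subgraphs that does not depend on the field. We also characterize the graphs for which it is vertex decomposable. Both properties pass from $k$ to $k+1$, and they differ already for $k=3$. Our main tool is a vanishing theorem for the homology of arbitrary total cut complexes. It also yields their homotopy types for all connected bipartite graphs, including all grid graphs.
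\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in topological combinatorics is to read the properties of a graph complex from the structure of the underlying graph. The model for such results is Fr\"oberg's characterization of chordal graphs. In this paper we extend it to all total cut complexes.

Let $G$ be a graph on the vertex set $[n]$, and let $\K$ be a field. Write $I_k(G)$ for the ideal of $\K[x_1,\dots,x_n]$ generated by the monomials $\prod_{i\in S}x_i$, where $S$ is an independent set of size $k$. This is the $k$-clique ideal of the complement of $G$ \cite{Mo}. The complements of the same sets $S$ are the facets of the \emph{total $k$-cut complex} $\Delta_k^t(G)$ of Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{BDJRSX}. By \cite[Theorem~3]{ER}, the ideal $I_k(G)$ has a linear resolution exactly when $\Delta_k^t(G)$ is Cohen--Macaulay over $\K$. For $k=2$ it is known when this happens.

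\begin{theorem}[Fr\"oberg \cite{Fr}, Eagon--Reiner {\cite[Proposition~8]{ER}}]\label{thm:FER}
The complex $\Delta_2^t(G)$ is Cohen--Macaulay over $\K$ $\iff$ it is vertex decomposable $\iff$ $G$ is chordal.
\end{theorem}

The main theorem of \cite{BDJRSX} carries one implication to higher $k$. It was also obtained by Moradi \cite{Mo}, in the language of clique ideals.

\begin{theorem}[{\cite[Theorems~1.3 and~4.12]{BDJRSX}, \cite{Mo}}]\label{thm:old}
If $G$ is chordal, then $\Delta_k^t(G)$ is vertex decomposable for every $k\ge2$.
\end{theorem}

For a fixed $k\ge3$ the converse is false, as examples in both papers show. Individual families have been examined in \cite{BDJRSX,Fr2,Mo}, but to our knowledge no necessary and sufficient condition was known for any $k\ge3$. It is not even evident that the answer should be independent of $\K$, since Carnero Bravo \cite{CB} found total $k$-cut complexes with torsion in their homology for every $k\ge 3$. The condition turns out to involve the following graphs.

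\begin{df}\label{def:obs}
Let $j\ge2$. A \emph{basic $j$-obstruction} is either
\begin{enumerate}
\item a cycle with at least $2j$ vertices, or
\item a bipartite graph with color classes $A$ and $B$, both of size $j$, in which every nonempty $X\subsetneq A$ has more than $|X|$ neighbors.
\end{enumerate}
A \emph{$k$-obstruction} is the disjoint union of a basic $j$-obstruction and $k-j$ isolated vertices, where $2\le j\le k$.
\end{df}

The graphs in (2) are the elementary, or matching covered, bipartite graphs on $2j$ vertices \cite[Section~4.1]{LP}. The $2$-obstructions are just the cycles of length at least four. Our main result is the following (see Theorem~\ref{thm:CM}).

\begin{theorem}\label{thm:introCM}
For every graph $G$ and every $k\ge2$, these conditions are equivalent:
\begin{enumerate}
\item $\Delta_k^t(G)$ is Cohen--Macaulay over some field.
\item $\Delta_l^t(G)$ is Cohen--Macaulay over every field, for every $l\ge k$.
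\item No induced subgraph of $G$ is a $k$-obstruction.
\end{enumerate}
\end{theorem}

In algebraic terms, this classifies the clique ideals with a linear resolution in every degree. Vertex decomposability is strictly stronger when $k=3$ (Example~\ref{ex:nine}), and it has a characterization of its own. Call a vertex \emph{$k$-simplicial} if no independent $k$-set contains two of its neighbors. The case $k=2$ of the next statement (see Theorem~\ref{thm:VD}) contains Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:introVD}
Let $k\ge2$. Then $\Delta_k^t(G)$ is vertex decomposable $\iff$ $\Delta_l^t(G)$ is vertex decomposable for every $l\ge k$ $\iff$ every induced subgraph of $G$ with an edge has a non-isolated $k$-simplicial vertex.
\end{theorem}

Shellability lies between these two properties, and we do not characterize it.

Theorem~\ref{thm:introCM} rests on a general fact: if $G$ is connected, then $\Delta_k^t(G)$ has no homology above dimension $n-2k$ (Theorem~\ref{thm:vanish}). This fact has a second consequence (see Theorem~\ref{thm:bip}).

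\begin{theorem}\label{thm:introbip}
Let $G$ be a connected bipartite graph on $n$ vertices with an independent set of size $k\ge2$. Then $\Delta_k^t(G)$ is homotopy equivalent to a wedge of $(n-2k)$-spheres. Their number is the coefficient of $t^{k-1}$ in the interior polynomial of $G$.
\end{theorem}

For grid graphs, the computations in \cite[Section~5]{BDJRSX} pointed to spheres of a single dimension. This had been proved for $k=2$ in \cite{BDJRSX}, for two rows, and for three rows with $k=3$, by Chandrakar, Hazra, Rout and Singh \cite{CHRS}, and for all grids with $k=3$ by Filakovsk\'y \cite{Fi}.

\section{Definitions}

Graphs are finite and simple, and have at least one vertex. Let $G=(V,E)$. For $W\subseteq V$ we write $G[W]$ for the induced subgraph, $G\setminus W$ for $G[V\setminus W]$, and $\alpha(W)$ for the largest size of an independent subset of $W$. We put $\alpha(G)=\alpha(V)$. For $D\subseteq E$, the graph $(V,E\setminus D)$ is denoted by $G-D$. The set of neighbors of a vertex $v$ is $N(v)$; also $N[v]=N(v)\cup\{v\}$ and $N(X)=\bigcup_{v\in X}N(v)$. When we say that $G$ \emph{contains} a graph, we always mean as an induced subgraph.

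We call $G$ \emph{$2$-connected} if $|V|\ge3$ and $G\setminus v$ is connected for every $v$. Such a graph is connected, has minimum degree at least two, and stays connected when one edge is deleted. Any other graph with at least three vertices is the union of two smaller induced subgraphs with exactly one common vertex.

For links, stars, deletions, joins and shellings we use the conventions of \cite{BDJRSX}. The simplex on a set $F$ is $\langle F\rangle$. The complex $\{\emptyset\}$ is regarded both as a simplex and as the sphere $\bbS^{-1}$. A wedge of no spheres is a point. The void complex, which has no faces, counts as vertex decomposable and Cohen--Macaulay.

\begin{df}
Let $\Delta$ be a pure simplicial complex.
\begin{itemize}
\item $\Delta$ is \emph{Cohen--Macaulay} over $\K$ if $\tilde H_i(\lk_\Delta\sigma;\K)=0$ for every face $\sigma$ and every $i<\dim\lk_\Delta\sigma$. (This is Reisner's criterion \cite{Re}.)
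\item $\Delta$ is \emph{vertex decomposable} if it is a simplex or has a \emph{shedding vertex}: a vertex whose link and deletion are vertex decomposable, the deletion being pure of dimension $\dim\Delta$.
\end{itemize}
\end{df}

Skeleta of simplices are vertex decomposable, and so are links and joins of vertex decomposable complexes \cite{PB}. Shellable pure complexes are Cohen--Macaulay over every field.

\begin{df}
For $k\ge1$ and $s\ge0$, put
\[
\Delta_k^t(G)=\{\sigma\subseteq V:\alpha(V\setminus\sigma)\ge k\},\qquad
\cB_s(G)=\{W\subseteq V:\alpha(W)\le s\}.
\]
\end{df}

The complex $\cB_{k-1}(G)$, studied by Kim and Lew \cite{KL}, is the Alexander dual of $\Delta_k^t(G)$. If $k\le\alpha(G)$, then $\Delta_k^t(G)$ is pure of dimension $|V|-k-1$; otherwise it is void. For each of its faces $\sigma$, the definition gives
\begin{equation}\label{eq:link}
\lk_{\Delta_k^t(G)}\sigma=\Delta_k^t(G\setminus\sigma),
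\end{equation}
as noted in \cite[Lemma~3.3]{BDJRSX}.

It is convenient to grade homology by cardinality. Fix a field $\K$. For simplicial complexes $L\subseteq K$, with $L$ possibly void, let $C(K\setminus L)$ be the quotient of their augmented chain complexes over $\K$, with a face $W$ placed in degree $|W|$. Let $\cH_d(K\setminus L)$ be its homology. Thus $\cH_d(K)=\tilde H_{d-1}(K;\K)$.

\begin{df}
We set $\beta_{s,d}(G)=\dim_\K\cH_d(\cB_s(G))$ and
\[
P_G(t,q)=\sum_{s,d}\beta_{s,d}(G)\,t^sq^d .
\]
\end{df}

Since $\cB_0(G)=\{\emptyset\}$, we have $P_G(0,q)=1$. Since $\cB_s(G)$ includes all sets of size at most $s$, we have $\beta_{s,d}(G)=0$ for $d<s$. If $s\ge\alpha(G)$, then $\cB_s(G)=\langle V\rangle$ and all $\beta_{s,d}(G)$ vanish. When $G$ has $n$ vertices, combinatorial Alexander duality \cite{BT} reads
\begin{equation}\label{eq:AD}
\beta_{k-1,d}(G)=\dim_\K\tilde H_{n-2-d}(\Delta_k^t(G);\K).
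\end{equation}

\begin{ex}\label{ex:small}
For the graphs with at most two vertices, $P_{K_1}=P_{K_2}=1$ and $P_{\overline K_2}=1+tq$.
\end{ex}

Two standard homological lemmas are recorded in the Appendix.

\section{General properties}

We first express the Cohen--Macaulay property in terms of the numbers $\beta_{s,d}$.

\begin{lemma}\label{lem:reisner}
The complex $\Delta_k^t(G)$ is Cohen--Macaulay over $\K$ if and only if $\beta_{k-1,d}(H)=0$ for every induced subgraph $H$ of $G$ and every $d\ge k$.
\end{lemma}

\begin{proof}
By \eqref{eq:link}, the links in $\Delta_k^t(G)$ are the complexes $\Delta_k^t(H)$ for the induced subgraphs $H$ with $\alpha(H)\ge k$. If $H$ has $m$ vertices, this link has dimension $m-k-1$, and $m-2-d<m-k-1$ means $d\ge k$. Now apply \eqref{eq:AD}. The subgraphs with $\alpha(H)<k$ impose no condition.
\end{proof}

Next we describe the effect of gluing two graphs. Disjoint unions were treated by other methods in \cite[Theorem~3.11]{BDJRSX} and in \cite{CB}.

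\begin{prop}\label{prop:product}
Let $G$, $G_1$ and $G_2$ be graphs.
\begin{enumerate}
\item[(a)] If $\beta_{s,d}(G)\ne0$, then $\alpha(V\setminus N[v])\ge s$ for every vertex $v$ of $G$.
\item[(b)] If $G_1$ and $G_2$ have exactly one common vertex, then $P_{G_1\cup G_2}=P_{G_1}P_{G_2}$.
\item[(c)] If $G_1$ and $G_2$ are disjoint, then $P_{G_1\sqcup G_2}=(1+tq)P_{G_1}P_{G_2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a vertex $v$ of $G$. The sets $W$ with $W\cup\{v\}\in\cB_s(G)$ form a subcomplex of $\cB_s(G)$ that is a cone or is void, and so has no homology. For $v\notin W$ we have
\[
\alpha(W\cup\{v\})=\max\{\alpha(W),\,1+\alpha(W\setminus N(v))\}.
\]
Hence the faces outside this subcomplex form the family
\[
\cR_s(G,v)=\{W\subseteq V\setminus\{v\}:\alpha(W)=\alpha(W\setminus N(v))=s\},
\]
and $\cH_d(\cB_s(G))\cong\cH_d(\cR_s(G,v))$. If this homology is nonzero, the family is nonempty. This proves (a).

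For (b), let $G=G_1\cup G_2$ and let $v$ be the common vertex. Write $W\subseteq V\setminus\{v\}$ as $W_1\sqcup W_2$ with $W_i\subseteq V(G_i)$. No edge joins $W_1$ to $W_2$, so both $\alpha(W)$ and $\alpha(W\setminus N(v))$ are additive. Moreover $\alpha(W_i\setminus N(v))\le\alpha(W_i)$. It follows that $W\in\cR_s(G,v)$ if and only if $W_i\in\cR_{s_i}(G_i,v)$ for $i=1,2$ and some $s_1+s_2=s$. If two members of $\cR_s(G,v)$ are nested, they have the same pair $(s_1,s_2)$, because $\alpha$ is monotone. Therefore
\[
C(\cR_s(G,v))\cong\bigoplus_{s_1+s_2=s}C(\cR_{s_1}(G_1,v))\otimes C(\cR_{s_2}(G_2,v)),
\]
and (b) follows from the K\"unneth formula.

Finally, $G_1\sqcup G_2$ is obtained from $\overline K_2$ by gluing $G_1$ to one vertex and $G_2$ to the other. So (c) follows from (b) and Example~\ref{ex:small}.
\end{proof}

The next theorem is our main tool. Its proof considers all spanning subgraphs of $G$ at once.

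\begin{theorem}\label{thm:vanish}
Let $G$ have $n$ vertices and $c$ connected components. Then $\beta_{s,d}(G)=0$ whenever $d<2s-(c-1)$. Equivalently,
\[
\tilde H_i(\Delta_k^t(G);\K)=0\qquad\text{for all } i>n-2k+c-1 .
\]
\end{theorem}

\begin{proof}
The two statements agree by \eqref{eq:AD}. We prove the first by induction on $|V|+|E|$. Example~\ref{ex:small} covers $n\le2$. Suppose $n\ge3$ and $G$ is not $2$-connected. Then $G$ is a union of two smaller graphs with one common vertex. If these have $c_1$ and $c_2$ components, then $c-1=(c_1-1)+(c_2-1)$, and the claim follows from Proposition~\ref{prop:product}(b).

Now let $G$ be $2$-connected. We may assume $s<\alpha(G)$. On the ground set $V\sqcup E$ define
\[
K=\{W\sqcup D: D\subseteq E,\ W\in\cB_s(G-D)\}.
\]
Shrinking $W$ or $D$ cannot increase the independence number of $(G-D)[W]$, so $K$ is a simplicial complex. We filter it in two ways.

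First filter $K$ by $|W|$. Each quotient is a direct sum of shifted chain complexes of the complexes $K_W=\{D:W\sqcup D\in K\}$. The complex $K_V$ is void, since $\alpha(G-D)\ge\alpha(G)>s$. If $W\ne V$, some edge $e$ has an endpoint outside $W$. Deleting $e$ does not affect the subgraph induced on $W$, so $K_W$ is void or is a cone with apex $e$. By Lemma~\ref{lem:filter}, $\cH_d(K)=0$ for all $d$.

Next filter $K$ by $|D|$. The faces with $D=\emptyset$ form $\cB_s(G)$. For $p\ge1$, the $p$th quotient is the direct sum of the complexes $C(\cB_s(G-D))$ with $|D|=p$, shifted up by $p$. Deleting one edge leaves $G$ connected, and each further deletion creates at most one new component. Thus $G-D$ has at most $p$ components. By induction, the $p$th quotient has no homology in degrees below $2s-(p-1)+p=2s+1$. By Lemma~\ref{lem:filter}, the same holds for $K\setminus\cB_s(G)$.

The long exact sequence of the pair now gives, for $d<2s$,
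\[
\cH_d(\cB_s(G))\cong\cH_{d+1}(K\setminus\cB_s(G))=0. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:top}
If $G$ has $c$ components, then $\beta_{s,s}(G)=\binom{c-1}{s}$.
\end{cor}

\begin{proof}
Let $G_1,\dots,G_c$ be the components. By Proposition~\ref{prop:product}(c), $P_G=(1+tq)^{c-1}\prod_iP_{G_i}$. By Theorem~\ref{thm:vanish}, each $P_{G_i}$ is $1$ plus terms $t^sq^d$ with $d\ge2s>s$. So the terms of $P_G$ with $d=s$ are those of $(1+tq)^{c-1}$.
\end{proof}

To pass from homology to homotopy type we write the total cut complex as a suspension, as was done in \cite{CB}.

\begin{prop}\label{prop:wedge}
Let $k\le\alpha(G)$. Suppose there is an $i$ such that, over every field, the reduced homology of $\Delta=\Delta_k^t(G)$ vanishes outside dimension $i$. Then $\Delta$ is homotopy equivalent to a wedge of $i$-spheres.
\end{prop}

\begin{proof}
By the universal coefficient theorem, the reduced integral homology of $\Delta$ is free and concentrated in dimension $i$. If $G$ has no edges, then $\Delta$ is a skeleton of a simplex, and the claim holds.

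Otherwise let $uv$ be an edge. Every facet of $\Delta$ includes $u$ or $v$. So either $\Delta$ is a cone, or $u$ and $v$ are both vertices of $\Delta$ and $\Delta$ is the union of their stars. If these stars share no vertex, then $\Delta\simeq\bbS^0$. If they do, then $\Delta\simeq\susp Z$, where $Z$ is their intersection. Let $Z_1,\dots,Z_r$ be the components of $Z$. Then
\[
\Delta\simeq X\vee\bigvee_{r-1}\bbS^1,\qquad X=\susp Z_1\vee\dots\vee\susp Z_r,
\]
and $X$ is simply connected. We apply the theorems of Hurewicz and Whitehead \cite[Section~4.2]{Ha}. If $i\le1$, then $X$ is acyclic and hence contractible. If $i\ge2$, then $r=1$, and a basis of $\pi_i(X)\cong H_i(X;\Z)$ defines a homotopy equivalence from a wedge of $i$-spheres to $X$.
\end{proof}

\section{Specific classes of graphs}

\subsection{Graphs with no $k$-obstruction}

\begin{theorem}\label{thm:CM}
Let $G$ have $n$ vertices and $c$ components, and let $k\ge2$.
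\begin{enumerate}
\item[(a)] If $G$ contains a $k$-obstruction, then $\Delta_k^t(G)$ is not Cohen--Macaulay over any field.
\item[(b)] If $G$ contains no $k$-obstruction, then $\Delta_l^t(G)$ is Cohen--Macaulay over every field for every $l\ge k$. Moreover, for $k\le l\le\alpha(G)$,
\[
\Delta_l^t(G)\simeq\bigvee_{\binom{c-1}{l-1}}\bbS^{n-l-1}.
\]
\end{enumerate}
\end{theorem}

For chordal graphs, the last formula appears in \cite[Theorem~4.13]{BDJRSX}. The proof takes three lemmas about graphs and one proposition. The first lemma is an instance of the ear decomposition of elementary bipartite graphs \cite[Section~4.1]{LP}.

\begin{lemma}\label{lem:descent}
For $k\ge2$, every $(k+1)$-obstruction contains a $k$-obstruction.
\end{lemma}

\begin{proof}
Let $H$ be a $(k+1)$-obstruction. If $H$ has an isolated vertex, delete it. If $H$ is a cycle, it is already a $k$-obstruction. So let $H$ be as in Definition~\ref{def:obs}(2), with $j=k+1$.

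By Hall's theorem $H$ has a perfect matching $a_1b_1,\dots,a_{k+1}b_{k+1}$, with $a_i\in A$. Form a digraph on $[k+1]$ with an arc $i\to i'$ whenever $i\ne i'$ and $a_ib_{i'}$ is an edge. Call $U\subseteq[k+1]$ \emph{strong} if $|U|\ge2$ and $U$ induces a strongly connected digraph. Let $H_U$ be the subgraph induced on $\{a_i,b_i:i\in U\}$. A digraph is strongly connected exactly when an arc leaves every nonempty proper set of vertices. Hence $U$ is strong exactly when $H_U$ satisfies Definition~\ref{def:obs}(2) with $j=|U|$. In particular $[k+1]$ is strong.

If no proper subset is strong, then a shortest directed cycle visits every vertex, and there are no other arcs. In that case $H$ is a cycle, which we have dealt with.

Otherwise let $U$ be maximal among the proper strong subsets. Choose a directed path $u_1\to\dots\to u_p$ outside $U$ such that $u_1$ receives an arc from $U$ and $u_p$ sends an arc to $U$, with $p\ge1$ as small as possible. The set $U\cup\{u_1,\dots,u_p\}$ is strong, so $|U|+p=k+1$. By the choice of $p$, none of $u_2,\dots,u_p$ receives an arc from $U$. Thus the $k-|U|$ vertices $b_{u_2},\dots,b_{u_p}$ have no neighbor in $H_U$, and together with $H_U$ they induce a $k$-obstruction.
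\end{proof}

\begin{lemma}\label{lem:hall}
A bipartite graph with two color classes of size $k$ and minimum degree at least two contains a $k$-obstruction.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the classes. Choose a minimal nonempty $X\subseteq A$ with $|N(X)|\le|X|$; the set $A$ itself satisfies this inequality. By the degree condition, $j=|X|\ge2$. Every nonempty $X'\subsetneq X$ has $|N(X')|>|X'|$, and taking $|X'|=j-1$ shows that $|N(X)|=j$. So $X\cup N(X)$ induces a basic $j$-obstruction. The $k-j$ vertices of $B\setminus N(X)$ are independent and have no neighbor in it.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $G$ be $2$-connected and let $2\le k\le\alpha(G)$. Suppose that $G\setminus S$ has at least $k$ components for every independent $k$-set $S$. Then $G$ is a cycle, or $G$ is bipartite with two color classes of size $k$.
\end{lemma}

\begin{proof}
Let $S$ be any independent $k$-set, and let $C_1,\dots,C_m$ be the components of $G\setminus S$, so that $m\ge k$. Since $G$ is $2$-connected, each $C_i$ has at least two neighbors in $S$. Call $y\in C_i$ \emph{removable} if $C_i\setminus y$ is connected or empty. Every $C_i$ has a removable vertex, since the leaves of a spanning tree are removable.

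Choose any removable vertices $y_i\in C_i$ for $1\le i\le k$. They form an independent $k$-set $Y$. If $C_i\setminus y_i$ is nonempty, it has a neighbor in $S$, because $G\setminus y_i$ is connected. Hence every component of $G\setminus Y$ meets $S$. There are at least $k$ such components, so each includes exactly one vertex of $S$. A component $C_i$ with $i>k$ would connect two vertices of $S$ in $G\setminus Y$, so $m=k$. As the $y_i$ were arbitrary, we also obtain:
\begin{equation}\label{eq:one}
\text{if $|C_i|\ge2$ and $y\in C_i$ is removable, then $C_i\setminus y$ has exactly one neighbor in $S$.}
\end{equation}

Let $C=C_i$ have at least two vertices. We claim that all its vertices have degree two in $G$. Since $C$ has at least two neighbors in $S$, statement \eqref{eq:one} gives, for each removable $y$, a vertex $s(y)\in S$ whose only neighbor in $C$ is $y$. If $y,y',y''$ were distinct removable vertices, then $C\setminus y$ would have the two neighbors $s(y')$ and $s(y'')$, contrary to \eqref{eq:one}. So a spanning tree of $C$ is a path, and its ends $y,y'$ are the only removable vertices. A chord of this path would make an inner vertex removable, so $C$ equals the path. By \eqref{eq:one}, the only neighbor of $C\setminus y$ in $S$ is $s(y')$, and the only neighbor of $C\setminus y'$ in $S$ is $s(y)$. Thus $y\,s(y)$ and $y's(y')$ are the only edges between $C$ and $S$. This proves the claim.

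Call an edge \emph{free} if it is disjoint from some independent $k$-set. If no edge is free, then $G\setminus S$ consists of $k$ isolated vertices, and $G$ is bipartite with two classes of size $k$.

Suppose instead that a free edge exists. By the claim, the ends of every free edge have degree two. Let $xy$ be an edge disjoint from an independent $k$-set $S$, and let $yz$ be the other edge at $y$. If $z\notin S$, then $yz$ is free. If $z\in S$, pick one vertex from each component of $G\setminus S$, taking $x$ from the component of $xy$. This independent $k$-set avoids $y$ and $z$, so again $yz$ is free. Since $G$ is connected, all edges are free. Hence all degrees equal two, and $G$ is a cycle.
\end{proof}

The covering argument in the next proof is a topological form of the Herzog--Srinivasan bound on the degrees of syzygies \cite{HS}; compare the propagation of chordality in \cite{ANS}. It bounds from above the degree in which a minimal example can have homology. Theorem~\ref{thm:vanish} gives the same bound from below, and the case of equality determines the graph.

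\begin{prop}\label{prop:find}
Let $k\ge2$. If $\beta_{k-1,d}(G)\ne0$ for some $d\ge k$, then $G$ contains a $k$-obstruction.
\end{prop}

\begin{proof}
We use induction on the number of vertices, for all $k$ simultaneously. The hypothesis forces $\alpha(G)\ge k$, and $|V|\ge3$ by Example~\ref{ex:small}.

Suppose first that $G$ is not $2$-connected. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are smaller induced subgraphs with a single common vertex $v$. By Proposition~\ref{prop:product}(b), there are $s_1+s_2=k-1$ and $d_1+d_2=d$ with $\beta_{s_i,d_i}(G_i)\ne0$ for $i=1,2$. Since $d>k-1$, we may assume $d_1>s_1$, and then $s_1\ge1$. By induction $G_1$ contains an $(s_1+1)$-obstruction. By Proposition~\ref{prop:product}(a), $G_2$ has an independent set of size $s_2$ that avoids $N[v]$. This set is disjoint from $G_1$ and has no neighbor there. Adding it to the $(s_1+1)$-obstruction gives a $k$-obstruction.

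Now suppose that $G$ is $2$-connected. Theorem~\ref{thm:vanish} gives $d\ge2k-2$. By induction we may assume that
\begin{equation}\label{eq:minimal}
\beta_{k-1,d'}(H)=0\quad\text{for all proper induced subgraphs $H$ and all $d'\ge k$.}
\end{equation}
Let $S$ be any independent $k$-set. Each face of $\cB_{k-1}(G)$ misses a vertex of $S$, so
\[
\cB_{k-1}(G)=\bigcup_{v\in S}\cB_{k-1}(G\setminus v).
\]
The terms indexed by a nonempty $T\subseteq S$ intersect in $\cB_{k-1}(G\setminus T)$; here $T\ne V$ because $G$ has an edge. By Lemma~\ref{lem:MV}, some such $T$ satisfies $\beta_{k-1,\,d-|T|+1}(G\setminus T)\ne0$. Using \eqref{eq:minimal}, we find
\[
k-1\ \ge\ d-|T|+1\ \ge\ (2k-2)-k+1\ =\ k-1 .
\]
Equality holds throughout, so $T=S$ and $\beta_{k-1,k-1}(G\setminus S)\ne0$. By Corollary~\ref{cor:top}, $G\setminus S$ has at least $k$ components.

Lemma~\ref{lem:separate} therefore applies. If $G$ is a cycle, it has at least $2k$ vertices because $\alpha(G)\ge k$, and so it is a $k$-obstruction. Otherwise $G$ contains a $k$-obstruction by Lemma~\ref{lem:hall}.
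\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
(a) Let $H$ be a basic $j$-obstruction with $m$ vertices. We claim that $\Delta_j^t(H)\simeq\bbS^{m-2j}$. For cycles with $m\ge2j\ge4$ this is \cite[Theorem~4.15]{BDJRSX}. In the bipartite case $m=2j$. An independent $j$-set other than $A$ and $B$ would meet $A$ in a nonempty proper subset $X$ with $|N(X)|\le|X|$, which is excluded. So $\Delta_j^t(H)$ consists of two disjoint simplices, and the claim holds.

By \eqref{eq:AD}, $\beta_{j-1,2j-2}(H)=1$ over every field. Let $O$ be the union of $H$ and $k-j$ isolated vertices. Proposition~\ref{prop:product}(c) gives $P_O=(1+tq)^{k-j}P_H$, so $\beta_{k-1,\,k+j-2}(O)\ne0$. Since $k+j-2\ge k$, part (a) follows from Lemma~\ref{lem:reisner}.

(b) Let $l\ge k$. By Lemma~\ref{lem:descent}, no induced subgraph of $G$ contains an $l$-obstruction. By Proposition~\ref{prop:find} and Lemma~\ref{lem:reisner}, $\Delta_l^t(G)$ is Cohen--Macaulay over every field. If $l\le\alpha(G)$, its homology is thus concentrated in dimension $n-l-1$. The rank there is $\binom{c-1}{l-1}$, by Corollary~\ref{cor:top} and \eqref{eq:AD}. Proposition~\ref{prop:wedge} gives the homotopy type.
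\end{proof}

\begin{ex}
The complex $\Delta_3^t(G)$ is Cohen--Macaulay exactly when $G$ contains none of the following: $C_4\sqcup K_1$; $C_5\sqcup K_1$; a cycle $C_m$ with $m\ge6$; a hexagon with one, two or three of its long diagonals.
\end{ex}

\subsection{Graphs with $k$-simplicial vertices}

Say that $G$ has property $(E_k)$ if every induced subgraph $H$ with at least one edge has a vertex that is non-isolated and $k$-simplicial in $H$. A vertex is $2$-simplicial when its neighbors form a clique. So $(E_2)$ is equivalent to chordality, by Dirac's theorem that every chordal graph has such a vertex \cite{Di}. For $k\ge2$, a $k$-simplicial vertex is also $(k+1)$-simplicial, so $(E_k)$ implies $(E_{k+1})$. Theorem~\ref{thm:introVD} is therefore a consequence of the following.

\begin{theorem}\label{thm:VD}
For $k\ge2$, the complex $\Delta_k^t(G)$ is vertex decomposable if and only if $G$ has property $(E_k)$.
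\end{theorem}

The proof of sufficiency adapts the argument for chordal graphs in \cite{BDJRSX,Mo}. We need a version of \cite[Lemma~3.5]{BDJRSX} that includes a converse.

\begin{lemma}\label{lem:shed}
Let $2\le k\le\alpha(G)$, let $\Delta=\Delta_k^t(G)$, and let $v\in V$. The complex $\del_\Delta v$ of faces avoiding $v$ is pure of dimension $\dim\Delta$ if and only if $v$ is $k$-simplicial. In that case $v$ lies in an independent $k$-set, and
\[
\del_\Delta v=\langle N(v)\rangle*\Delta_{k-1}^t(G\setminus N[v]).
\]
\end{lemma}

\begin{proof}
The complex $\del_\Delta v$ is generated by the sets $V\setminus(S\cup\{v\})$, where $S$ is an independent $k$-set. Such a set has dimension $\dim\Delta$ exactly when $v\in S$. So the purity condition says that for every $S$ avoiding $v$, there is an independent $k$-set $S'$ with $v\in S'\subseteq S\cup\{v\}$. This happens exactly when $v$ has at most one neighbor in $S$. The facets are then the sets $V\setminus S$ with $v\in S$, and these generate the stated join.
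\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VD}]
Write $\Delta=\Delta_k^t(G)$. Both directions use induction on $|V|$, for all $k$ simultaneously.

Assume $(E_k)$. We may suppose that $\Delta$ is not void. If $G$ has no edges, $\Delta$ is a skeleton of a simplex. Otherwise choose a $k$-simplicial vertex $v$. We claim that $\Delta_{k-1}^t(G\setminus N[v])$ is vertex decomposable. For $k=2$ it is the boundary of a simplex. For $k\ge3$, let $H$ be an induced subgraph of $G\setminus N[v]$ with an edge. Then $H\sqcup v$ is an induced subgraph of $G$, so it has a non-isolated $k$-simplicial vertex. That vertex is $(k-1)$-simplicial in $H$, since $v$ can be added to any independent set of $H$. Thus $G\setminus N[v]$ has property $(E_{k-1})$, and the claim follows by induction.

By Lemma~\ref{lem:shed}, $\del_\Delta v$ is vertex decomposable and pure of dimension $\dim\Delta$. If $v$ is not a vertex of $\Delta$, then $\Delta=\del_\Delta v$. If it is, then $\lk_\Delta v=\Delta_k^t(G\setminus v)$ is vertex decomposable by induction, and $v$ is a shedding vertex.

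Conversely, assume that $\Delta$ is vertex decomposable. By \eqref{eq:link} this assumption passes to induced subgraphs. So it suffices to find a non-isolated $k$-simplicial vertex in $G$ itself, given that $G$ has an edge.

If $\Delta$ is void, every vertex is $k$-simplicial. If $\Delta$ is a simplex, there is a unique independent $k$-set $S$, and its vertices are $k$-simplicial. Either one of them is non-isolated, or they are all isolated and then every vertex of $G$ is $k$-simplicial.

In the remaining case $\Delta$ has a shedding vertex $v$, which is $k$-simplicial by Lemma~\ref{lem:shed}. We are done unless $v$ is isolated, so suppose it is. If $k=2$, apply induction to $\lk_\Delta v=\Delta_2^t(G\setminus v)$. This gives a non-isolated $2$-simplicial vertex of $G\setminus v$, which is also $2$-simplicial in $G$. If $k\ge3$, apply induction to $\del_\Delta v=\Delta_{k-1}^t(G\setminus v)$. This gives a non-isolated $(k-1)$-simplicial vertex $u$ of $G\setminus v$. An independent $k$-set of $G$ with two neighbors of $u$ would have a $(k-1)$-subset that avoids $v$ and keeps both neighbors. Hence $u$ is $k$-simplicial in $G$.
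\end{proof}

In contrast with Theorem~\ref{thm:FER}, the two characterizations differ for $k=3$.

\begin{ex}\label{ex:nine}
Take three disjoint triangles $x_iy_iz_i$, with $i\in\Z/3$, and join each $z_i$ to $z_{i+1}$, $x_{i+1}$ and $y_{i+2}$. The resulting graph $G$ has eleven independent triples. Eight of them pick $x_i$ or $y_i$ for each $i$. The other three are $S_i=\{z_i,y_{i+1},x_{i+2}\}$.

Each of $x_{i+1}$ and $y_{i+2}$ has two neighbors in $S_i$, and $z_i$ has two neighbors in $\{x_0,x_1,x_2\}$. So no vertex is $3$-simplicial, and $\Delta_3^t(G)$ is not vertex decomposable.

It is nevertheless shellable, and hence Cohen--Macaulay. The first eight facets generate the join of a simplex with the boundary of an octahedron; shell these first. Then add the facets $F_i=V\setminus S_i$ in any order. Every independent triple other than $S_i$ includes $x_i$ or $y_i$, so $F_i$ meets each other facet inside $F_i\setminus\{x_i\}$ or $F_i\setminus\{y_i\}$. Each of these two ridges lies in one of the first eight facets.
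\end{ex}

\subsection{Bipartite graphs}

Let $G=(V,E)$ be bipartite with $n$ vertices. Define $\delta\colon\R^E\to\R^V$ by $\delta(x)_v=\sum_{e\ni v}x_e$, and set
\[
L_s(G)=\Big\{w\in\Z^V\cap\delta(\R^E_{\ge0}):\sum_v w_v=2s\Big\},\qquad
h_G(t)=(1-t)^{n-1}\sum_{s\ge0}|L_s(G)|\,t^s .
\]
When $G$ is connected and $n\ge2$, the set $L_s(G)$ consists of the lattice points in the $s$th dilate of the root polytope of $G$, and $h_G$ is the $h^*$-polynomial of that polytope. K\'alm\'an and Postnikov \cite{KP} proved that it equals the \emph{interior polynomial} introduced in \cite{Ka}.

\begin{theorem}\label{thm:bip}
Let $G$ be connected with $n$ vertices, and let $2\le k\le\alpha(G)$. If $G$ has no odd cycle of length less than $2k$, then $\Delta_k^t(G)$ is homotopy equivalent to a wedge of $(n-2k)$-spheres. If $G$ is bipartite, the number of spheres is the coefficient of $t^{k-1}$ in $h_G(t)$.
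\end{theorem}

We count the spheres with an alternating cycle recursion. For $h_G$ this recursion is due to Kato \cite[Corollary~1.3]{Kato}; the argument below shows that our Euler characteristics satisfy it as well.

\begin{prop}\label{prop:euler}
For every bipartite graph $G$, we have $P_G(t,-1)=h_G(t)$.
\end{prop}

\begin{proof}
Suppose $G$ is a forest with $c$ components. Proposition~\ref{prop:product} and Example~\ref{ex:small} give $P_G(t,-1)=(1-t)^{c-1}$. Removing leaves one at a time shows that $\delta$ is injective, and that $x$ is integral whenever $\delta(x)$ is. So $\sum_s|L_s(G)|t^s=(1-t)^{-(n-c)}$, and $h_G(t)=(1-t)^{c-1}$ as well.

Now suppose $G$ has a cycle, and let $M$ consist of every second edge of it. By induction on $|E|$, it is enough to show that both $f(G)=h_G(t)$ and $f(G)=P_G(t,-1)$ satisfy
\begin{equation}\label{eq:rec}
\sum_{D\subseteq M}(-1)^{|D|}f(G-D)=0 .
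\end{equation}

Let $Q\subseteq\R^V$ be a convex polytope, possibly empty. Consider the polytope $\Pi=\{x\in\R^E_{\ge0}:\delta(x)\in Q\}$ and its faces $\Pi_D=\{x\in\Pi:x_e=0\text{ for all }e\in D\}$. We claim that
\begin{equation}\label{eq:faces}
\sum_{D\subseteq M,\ \Pi_D\ne\emptyset}(-1)^{|D|}=0 .
\end{equation}
We may assume $\Pi\ne\emptyset$. Let $z\in\R^E$ equal $1$ on $M$, $-1$ on the other edges of the cycle, and $0$ elsewhere. Then $\delta(z)=0$, so the map $x\mapsto x-(\min_{e\in M}x_e)z$ retracts $\Pi$ onto $\bigcup_{e\in M}\Pi_{\{e\}}$. This union is therefore contractible and has Euler characteristic $1$. Inclusion--exclusion gives \eqref{eq:faces}.

First take $Q=\{w\}$, where $w\in\Z_{\ge0}^V$ has coordinate sum $2s$. Then $\Pi_D\ne\emptyset$ means $w\in L_s(G-D)$. Summing \eqref{eq:faces} over $w$ proves \eqref{eq:rec} for $h_G$.

Next fix $W\subseteq V$ and $s\ge0$, and take
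\[
Q=\Big\{y\in[0,1]^V: y_v=0\text{ for }v\notin W,\ \sum_v y_v\ge2(|W|-s)\Big\}.
\]
Then $\Pi_D\ne\emptyset$ means that $(G-D)[W]$ has a fractional matching of size at least $|W|-s$. By K\H{o}nig's theorem, the fractional matching number of a bipartite graph equals its vertex cover number. So the condition is equivalent to $W\in\cB_s(G-D)$. The coefficient of $t^s$ in $P_{G-D}(t,-1)$ is $\sum_{W\in\cB_s(G-D)}(-1)^{|W|}$. Multiplying \eqref{eq:faces} by $(-1)^{|W|}$ and summing over $W$ thus proves \eqref{eq:rec} for $P_G(t,-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Any $2k-1$ vertices induce a bipartite graph, and so include an independent $k$-set. Hence the faces of $\cB_{k-1}(G)$ have at most $2k-2$ vertices, and $\beta_{k-1,d}(G)=0$ for $d>2k-2$. Theorem~\ref{thm:vanish} gives the same for $d<2k-2$. Both statements hold over every field, so \eqref{eq:AD} and Proposition~\ref{prop:wedge} show that $\Delta_k^t(G)$ is homotopy equivalent to a wedge of $\beta_{k-1,2k-2}(G)$ spheres of dimension $n-2k$. This number is the coefficient of $t^{k-1}$ in $P_G(t,-1)$. In the bipartite case, Proposition~\ref{prop:euler} identifies it.
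\end{proof}

Theorem~\ref{thm:bip} applies to the $m\times n$ grid graph $G(m,n)$ for all $k\ge2$ up to its independence number. For small $k$ the count has a closed form. The cases $k=2,3$ below are those of \cite{BDJRSX,Fi}. The case $k=4$, $m=3$ is the last formula of \cite[Conjecture~5.2]{BDJRSX}.

\begin{cor}\label{cor:grid}
Let $m,n\ge2$ and $g=(m-1)(n-1)$. If $2\le k\le4$ and $k\le\alpha(G(m,n))$, then
\[
\Delta_k^t(G(m,n))\simeq\bigvee_{\binom{g}{k-1}}\bbS^{mn-2k}.
\]
\end{cor}

\begin{proof}
Let $A$ and $B$ be the color classes of $G=G(m,n)$. In each of the $g$ unit squares, \emph{mark} the pair of edges that run from $A$ to $B$ when the square is traversed clockwise. Adjacent squares traverse their common edge in opposite directions, so the marked pairs are disjoint. Call $x\in\Z_{\ge0}^E$ \emph{reduced} if its support includes no marked pair. We claim that for $s\le3$, each $w\in L_s(G)$ equals $\delta(x)$ for exactly one reduced $x$.

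The incidence matrix of a bipartite graph is totally unimodular, so $w=\delta(x)$ for some $x\in\Z^E_{\ge0}$. If the support of $x$ includes the marked pair of a square, subtract $1$ on that pair and add $1$ on the other two edges of the square. This preserves $\delta(x)$. The $g$ possible changes are linearly independent, since modulo $2$ they are the boundaries of the bounded faces. So no vector recurs when we repeat this step. As $w$ has finitely many preimages in $\Z^E_{\ge0}$, we reach a reduced one.

Suppose $x\ne x'$ are reduced and $\delta(x)=\delta(x')=w$. Direct the edges with $x_e>x'_e$ from $A$ to $B$, and those with $x_e<x'_e$ from $B$ to $A$. Every vertex with an incoming edge has an outgoing one, so there is a directed cycle. Its edges alternate between the supports of $x$ and $x'$, so its length is at most $2s\le6$. It therefore bounds one square or two adjacent squares. One of the two supports includes all edges of this cycle that run clockwise from $A$ to $B$. For one square, these edges are its marked pair. For two squares, they include the marked pair of the square in which the common edge is unmarked. This contradiction proves the claim.

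The reduced vectors have generating function $(1-t^2)^g/(1-t)^{|E|}$, and $|E|=mn-1+g$. Hence $h_G(t)\equiv(1+t)^g\pmod{t^4}$, and Theorem~\ref{thm:bip} completes the proof.
\end{proof}

\section{Further directions}

Theorems~\ref{thm:CM} and~\ref{thm:VD} give a necessary condition and a sufficient condition for shellability. Example~\ref{ex:nine} shows that the sufficient condition is not necessary. We have not been able to decide the following.

\begin{question}
Is $\Delta_k^t(G)$ shellable whenever $G$ contains no $k$-obstruction? If not, does shellability at least pass from $k$ to $k+1$?
\end{question}

For a connected graph $G$, the polynomial $\sum_s\beta_{s,2s}(G)t^s$ records the homology in the highest dimension allowed by Theorem~\ref{thm:vanish}. It is multiplicative over blocks by Proposition~\ref{prop:product}, and for bipartite graphs it is the interior polynomial.

\begin{question}
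Does this polynomial have a combinatorial or polyhedral description for graphs that are not bipartite?
\end{question}

\section{Appendix: Tools from algebraic topology}

Both lemmas below are standard consequences of the exact sequences in \cite[Chapter~2]{Ha}. We state them in the grading of Section~2.

\begin{lemma}\label{lem:filter}
Let $K_0\subseteq K_1\subseteq\dots\subseteq K_m$ be simplicial complexes, with $K_0$ possibly void. If $\cH_d(K_p\setminus K_{p-1})=0$ for $1\le p\le m$, then $\cH_d(K_m\setminus K_0)=0$.
\end{lemma}

\begin{proof}
Use induction on $m$ and the exact sequence
\[
\cH_d(K_{m-1}\setminus K_0)\to\cH_d(K_m\setminus K_0)\to\cH_d(K_m\setminus K_{m-1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:MV}
Let $K=K_1\cup\dots\cup K_m$ be a union of simplicial complexes with $\cH_d(K)\ne0$. Then $\cH_{d-|T|+1}\big(\bigcap_{i\in T}K_i\big)\ne0$ for some nonempty $T\subseteq[m]$.
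\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $K'=K_1\cup\dots\cup K_{m-1}$. By the Mayer--Vietoris sequence, one of $\cH_d(K_m)$, $\cH_d(K')$ and $\cH_{d-1}(K'\cap K_m)$ is nonzero. In the first case take $T=\{m\}$. In the second, apply induction to $K'$. In the third, apply induction to $K'\cap K_m=\bigcup_{i<m}(K_i\cap K_m)$ and add $m$ to the resulting set.
\end{proof}

\end{document}
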